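\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MM}{\mathcal M}
\newcommand{\BM}{\overline{\mathcal M}}
\newcommand{\HH}{\mathcal H}
\newcommand{\BH}{\overline{\mathcal H}}
\newcommand{\Hyp}{\overline{\mathcal{H}yp}}
\newcommand{\BF}{\overline{\mathcal F}}
\newcommand{\BT}{\overline{\Theta}_{\rm null}}
\newcommand{\bbP}{\mathbb P}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Subcanonical loci and cones of effective cycles in low genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The curves of genus four with a subcanonical point form three loci of codimension two: hyperelliptic, even and odd. The closure of the first is known to be extremal in the effective cone of the moduli space of stable curves. We show that the even locus lies on the boundary of this cone but is not extremal, and that the odd locus lies in the interior. The locus of marked hyperflexes in genus three also lies on the boundary of its effective cone. This answers a question of Chen and Tarasca.
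\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth curve of genus $g\geq 2$. If an Abelian differential on $C$ vanishes only at $p$, then $p$ is said to be {\it subcanonical}. The pairs $(C,p)$ of this kind form a locus $\HH_g(2g-2)$ in $\MM_{g,1}$, the projectivized minimal stratum of Abelian differentials. For $g\geq 4$ it has a hyperelliptic, an even and an odd component (\cite{KZ}). Their images $\mathcal{H}yp_g$, $\HH_g^+$ and $\HH_g^-$ have codimension $g-2$ in $\MM_g$.

The classes of the closures of these loci are by now accessible. Faber and Pandharipande found the class of $\Hyp_4$ (\cite{FP}). Chen and Tarasca found the classes of $\BH_4^+$ and of the locus $\BF_{3,1}\subset\BM_{3,1}$ of marked hyperflexes, as well as the restriction of $\BH_4^-$ to $\MM_4$ (\cite{CT}). There are now recursive formulae for all strata (\cite{Sa,FaP,HS,BHPSS}), and Wong gave an algorithm for their spin components, which he ran in genus four (\cite{Wo}).

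A formula for a class does not locate it in the effective cone, since these cones are largely unknown in codimension greater than one. Work on them has concentrated on extremal rays (\cite{CC,Mul,Ch}). In particular, Chen and Coskun proved that $\Hyp_4$ spans an extremal ray of the cone $\Eff^2(\BM_4)$ of effective codimension-two classes. In \cite[\S1]{CT}, Chen and Tarasca ask whether $\BH_4^+$ and $\BF_{3,1}$ are interior or boundary points of their effective cones. We answer this question, and we also treat the odd locus.

\begin{thm}\label{main}
The class of $\BH_4^+$ lies on the boundary of $\Eff^2(\BM_4)$ and does not span an extremal ray. The class of $\BH_4^-$ lies in the interior of $\Eff^2(\BM_4)$.
\end{thm}

Thus the three components of one stratum occupy three different positions in the cone. The proof rests on two identities. Let $\BT\subset\BM_4$ be the theta-null divisor, and let $\gamma_1$ be the class of the locus of elliptic bridges. In \S\ref{eff} we define three effective boundary classes $B_0$, $B_1$, $B_2$. They are supported, respectively, on nodal curves with hyperelliptic normalization, on hyperelliptic curves of genus three with an elliptic tail, and on curves with a genus-two tail attached at a Weierstrass point.

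\begin{thm}\label{ids}
In $A^2(\BM_4)$ one has
\begin{align}
\BH_4^+&\equiv 192\,\Hyp_4+\frac25\,\BT\cdot(\delta_0+12\delta_1)+\frac{22}{5}B_0+\frac{264}{5}B_1+96B_2+24\gamma_1,\label{id+}\\
\BH_4^-&\equiv \frac52\,\BH_4^+-80\,\Hyp_4+21\,(10\lambda-\delta_0-2\delta_1)(\lambda+\delta_1).\label{id-}
\end{align}
\end{thm}

Every term on the right of (\ref{id+}) is effective, and the last term of (\ref{id-}) is the product of a big and nef divisor with a big divisor. As a check, (\ref{id-}) recovers a divisor class on $\BM_3$ computed by Castorena and Gendron, including two coefficients which play no role in our proof (see \S\ref{check}).

The argument that places $\BH_4^+$ on the boundary also settles the genus-three half of the question.

\begin{prop}\label{hyperflex}
The class of $\BF_{3,1}$ lies on the boundary of $\Eff^2(\BM_{3,1})$.
\end{prop}

To show that a class lies on the boundary, we produce a surface which misses the locus and has nonnegative intersection with every codimension-two subvariety. The surfaces are suggested by two birational contractions: that of the Petri divisor in $\BM_4$, due to Fedorchuk (\cite{Fe}), and that of the Weierstrass divisor in $\BM_{3,1}$, due to Jensen (\cite{Je}). Families of nodal and cuspidal canonical curves are used in a similar spirit in \cite{CC}. To prove (\ref{id-}), we restrict to the boundary divisors of compact type, as in Wong's algorithm, and we evaluate the restrictions with the double ramification formula. Both arguments are specific to low genus. We do not determine the position of $\BH_g^\pm$ for $g\geq5$.

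In \S\ref{nef} we give a criterion for a class to lie on the boundary. In \S\ref{classes} we collect what is needed about $A^2(\BM_4)$. The loci $\BF_{3,1}$, $\BH_4^+$ and $\BH_4^-$ are studied in \S\ref{SF}, \S\ref{S+} and \S\ref{S-}, respectively.

\vskip4pt
\noindent{\bf Notation.}
We work over $\mathbb C$, with rational Chow groups and stack fundamental classes. Cones are taken in the real vector space of cycles modulo numerical equivalence. A class is {\it big} if it lies in the interior of the effective cone, or equivalently of its closure. A class of dimension two is {\it nef} if it is nonnegative on $\Eff^2$.

The divisor classes $\lambda,\psi_i,\delta_0,\delta_{i,S}$ are the usual ones. As in \cite{CT}, we write $\delta_{00}$, $\delta_{01a}$, $\delta_{1|1}$ and $\gamma_1$ for the classes of the codimension-two strata of curves having, respectively, two nodes and one component, an unmarked rational nodal tail, two unmarked elliptic tails, and an unmarked elliptic component meeting a second component twice. The gluing maps are
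\[
\xi_0\colon\BM_{3,2}\to\BM_4,\qquad \xi_1\colon\BM_{1,1}\times\BM_{3,1}\to\BM_4,\qquad \xi_2\colon\BM_{2,1}\times\BM_{2,1}\to\BM_4.
\]
For integers $m_i$ with sum $2g-2$, we let $\BH_g(m_1,\dots,m_n)\subset\BM_{g,n}$ be the closure of the locus of smooth pointed curves with $\sum m_ip_i\sim K_C$.

The classes of $\BH_4^\pm$ are understood as push-forwards from $\BM_{4,1}$. These are positive multiples of the fundamental classes, so the convention does not affect Theorem \ref{main}. For $\BH_4^+$ the multiple is one. Indeed, a curve in $\HH_4^+$ has an equation $y^3+a_4y+a_6=0$ with binary forms $a_4,a_6$. Its even subcanonical points correspond to the common roots of $a_4$ and $a_6$, and in general there is just one.

\section{Nef classes from families of curves}\label{nef}

A nonzero nef class is strictly positive on big classes. The next lemma constructs nef classes that vanish on all the codimension-two subvarieties of $\BM_{g,n}$ contained in a given divisor.

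\begin{lem}\label{criterion}
Let $\overline M$ be the coarse space of $\BM_{g,n}$, and assume that $\dim\overline M\geq2$. Let $Y$ be an irreducible projective variety with a dominant rational map to $\overline M$. Denote by $G\subset Y\times\overline M$ the closure of its graph, and by $\mu\colon G\to\overline M$ the projection. Let $Y^\circ\subset Y$ be open, with preimage $G^\circ\subset G$, and let $D$ be a prime divisor in $M_{g,n}$. Assume that:
\begin{enumerate}
\item $Y\setminus Y^\circ$ has codimension at least three;
\item all fibers of $\mu|_{G^\circ}$ have dimension at most $\dim Y-\dim\overline M$;
\item $\mu(G^\circ)$ is disjoint from $D$.
\end{enumerate}
Then no codimension-two subvariety of $\overline M$ contained in $\overline D$ has a big class.
\end{lem}

\begin{proof}
Set $d=\dim Y$, choose a very ample class $h$ on $Y$, and let $\sigma=\mu_*(h^{d-2}\cap[G])$. By (1), an intersection of $d-2$ general members of $|h|$ lies in $Y^\circ$. Its preimage is a complete surface $S\subset G^\circ$, and $\mu_*[S]$ represents $\sigma$. As $\mu$ is dominant, $\mu(S)$ is a surface. Hence $\sigma$ is numerically nonzero.

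Let $Z\subset\overline M$ have codimension two. By (2), the set $\mu^{-1}(Z)\cap G^\circ$ has dimension at most $d-2$, so a general $S$ meets it in finitely many points. The effective cycle $\mu_*[S]$ therefore meets $Z$ properly. Since the moduli stack is smooth, $\sigma\cdot Z\geq0$. Thus $\sigma$ is nef.

It remains to show that $\mu(G^\circ)$ misses $\overline D$, for then $\sigma\cdot Z=0$ whenever $Z\subset\overline D$. Since $\overline D$ is $\mathbb Q$-Cartier, its preimage in $G^\circ$ is either empty or of pure codimension one. By (3), this preimage maps into $\overline D\setminus D$, which has codimension at least two. By (2), the preimage has codimension at least two as well. So it is empty.
\end{proof}

To verify (2) we use stable reduction of cusps (\cite{Has}). Let $C$ be an integral curve of arithmetic genus at least three with only nodes and ordinary cusps, possibly marked at a smooth point. The stable limit of any smoothing of $C$ is obtained by replacing each cusp with a tail of genus one. Consequently,
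\begin{equation}\label{limit}
\text{\it a stable limit determines $C$ and its marking, and it is smooth only if $C$ is smooth.}
\end{equation}

\section{Codimension-two classes on \texorpdfstring{$\BM_4$}{M4}}\label{classes}

By \cite{Fa1}, a basis of $A^2(\BM_4)$ is
\[
\lambda^2,\ \lambda\delta_0,\ \lambda\delta_1,\ \lambda\delta_2,\ \delta_0^2,\ \delta_0\delta_1,\ \delta_1^2,\ \delta_1\delta_2,\ \delta_2^2,\ \delta_{00},\ \gamma_1,\ \delta_{01a},\ \delta_{1|1}.
\]
Put
\[
P:=10\lambda-\delta_0-2\delta_1.
\]
The remaining product $\delta_0\delta_2$ is eliminated by the relation $P\delta_2=0$. We use the following formulae from \cite[Proposition 5]{FP} and \cite{CT}, in the form given in \cite{CT}:
\begin{align}
\Hyp_4\equiv{}&\tfrac{51}{4}\lambda^2-\tfrac{31}{10}\lambda\delta_0-\tfrac{117}{10}\lambda\delta_1+3\lambda\delta_2+\tfrac7{40}\delta_0^2+\tfrac75\delta_0\delta_1+\tfrac{21}{10}\delta_1^2\label{hyp}\\
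&+3\delta_1\delta_2+\tfrac92\delta_2^2+\tfrac1{40}\delta_{00}-\tfrac3{10}\gamma_1-\tfrac3{40}\delta_{01a}+\tfrac9{10}\delta_{1|1},\nonumber\\
\BH_4^+\equiv{}&2448\lambda^2-542\lambda\delta_0-1608\lambda\delta_1+276\lambda\delta_2+32\delta_0^2+178\delta_0\delta_1+336\delta_1^2\label{even}\\
&+276\delta_1\delta_2+576\delta_2^2-4\delta_{00}-60\gamma_1+12\delta_{01a}-144\delta_{1|1}.\nonumber
\end{align}
We also follow the normalization $\BT\equiv34\lambda-4\delta_0-14\delta_1-18\delta_2$ of \cite{CT}.

\subsection{Some effective classes}\label{eff}
The hyperelliptic divisor in $\BM_3$ has class $9\lambda-\delta_0-3\delta_1$. Write $\mathfrak h$ for its pull-back to $\BM_{3,1}$ or to $\BM_{3,2}$. On $\BM_{2,1}$, the classes $\psi,\lambda,\delta_1$ form a basis of the Picard group, one has $\delta_0=10\lambda-2\delta_1$, and the Weierstrass divisor has class $W=3\psi-\lambda-\delta_1$. Define the effective classes
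\[
B_0:=\tfrac12\,\xi_{0*}\mathfrak h,\qquad B_1:=\xi_{1*}(1\otimes\mathfrak h),\qquad B_2:=\xi_{2*}(1\otimes W).
\]
Since $\BT$ contains no boundary divisor, $\BT\cdot(\delta_0+12\delta_1)$ is effective too.

\begin{lem}\label{Bclasses}
In $A^2(\BM_4)$ one has
\begin{align*}
B_0&=9\lambda\delta_0-30\lambda\delta_2-3\delta_0\delta_1+6\delta_1\delta_2-2\delta_{00}-6\gamma_1+3\delta_{01a},\\
B_1&=9\lambda\delta_1-\delta_0\delta_1-3\delta_1\delta_2+\tfrac14\delta_{01a}-6\delta_{1|1},\\
B_2&=-\lambda\delta_2-\delta_1\delta_2-3\delta_2^2,\\
\BT\cdot(\delta_0+12\delta_1)&=34\lambda\delta_0+408\lambda\delta_1-180\lambda\delta_2-4\delta_0^2-62\delta_0\delta_1-168\delta_1^2-180\delta_1\delta_2.
\end{align*}
\end{lem}

\begin{proof}
On $\BM_{3,2}$ we have $\mathfrak h=9\lambda-\delta_0-3\sum_S\delta_{1,S}$, where $S$ ranges over the subsets of $\{1,2\}$. The operator $\frac12\xi_{0*}$ acts by
\[
\lambda\mapsto\lambda\delta_0,\quad \delta_0\mapsto2\delta_{00},\quad \delta_{1,\emptyset}\mapsto\delta_0\delta_1-\delta_{01a},\quad \delta_{1,\{i\}}\mapsto\gamma_1,\quad \delta_{1,\{1,2\}}\mapsto\delta_0\delta_2.
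\]
On $\BM_{3,1}$ we have $\mathfrak h=9\lambda-\delta_0-3\delta_{1,\emptyset}-3\delta_{1,\{1\}}$. Since $\lambda=\frac1{12}\delta_0$ on $\BM_{1,1}$, the operator $\xi_{1*}(1\otimes\,\cdot\,)$ acts by
\[
\lambda\mapsto\lambda\delta_1-\tfrac1{12}\delta_{01a},\quad \delta_0\mapsto\delta_0\delta_1-\delta_{01a},\quad \delta_{1,\emptyset}\mapsto2\delta_{1|1},\quad \delta_{1,\{1\}}\mapsto\delta_1\delta_2.
\]
For $B_2$, use $\xi_2^*(-\lambda-\delta_1-3\delta_2)=W\otimes1+1\otimes W$ and $\xi_{2*}1=2\delta_2$. All four formulae follow after substituting $\delta_0\delta_2=10\lambda\delta_2-2\delta_1\delta_2$.
\end{proof}

\subsection{Restriction to \texorpdfstring{$\Delta_2$}{Delta2}}
We extract two pieces of data from $\xi_2^*X$, for $X\in A^2(\BM_4)$. The first is its restriction $r(X)\in A^2(\BM_{2,1})$ to $\BM_{2,1}\times\{\text{general point}\}$. The second is the quadratic form
\[
Q(X)\colon\ B\longmapsto\tfrac12\,\xi_2^*X\cdot(B\times B)
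\]
on curve classes in $\BM_{2,1}$, which we view as an element of $\Sym^2\Pic(\BM_{2,1})$.

On a product of divisors, both $r$ and $Q$ are computed by the substitution $\delta_0\mapsto10\lambda-2\delta_1$, $\delta_2\mapsto-\psi$. In particular, they vanish on all multiples of $P$. The map $r$ sends each of $\delta_{00},\gamma_1,\delta_{01a},\delta_{1|1}$ to the class of the same name. Only for $\delta_{00}$ and $\delta_{1|1}$ can the two defining nodes lie on different genus-two sides. Hence
\[
Q(\delta_{00})=\tfrac12\delta_0^2,\qquad Q(\delta_{1|1})=\tfrac12\delta_1^2,\qquad Q(\gamma_1)=Q(\delta_{01a})=0.
\]
Write $u=\lambda+\delta_1$, so that $W=3\psi-u$. From (\ref{hyp}) and (\ref{even}) we obtain
\begin{equation}\label{Qvalues}
\begin{aligned}
Q(\Hyp_4)&=\tfrac92\psi^2-3\psi u+\tfrac12u^2=\tfrac12W^2,\\
Q(\BH_4^+)&=576\psi^2-276\psi u+28u^2=W(28W+108\psi).
\end{aligned}
\end{equation}

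\begin{prop}\label{kernel}
If $r(X)=0$ and $Q(X)=0$, then $X=P\cdot(a\lambda+b\delta_0+c\delta_1)$ for some $a,b,c\in\mathbb Q$.
\end{prop}

\begin{proof}
After subtracting multiples of $P\lambda$, $P\delta_0$ and $P\delta_1$, we may write
\[
X=q(\lambda,\delta_1,\delta_2)+x_1\delta_{00}+x_2\delta_{01a}+x_3\gamma_1+x_4\delta_{1|1},
\]
where $q$ is a quadratic form. We must show that $X=0$. The hypothesis $Q(X)=0$ reads
\begin{equation}\label{q}
q(\lambda,\delta_1,-\psi)=-\tfrac12x_1\delta_0^2-\tfrac12x_4\delta_1^2\quad\text{in }\Sym^2\Pic(\BM_{2,1}).
\end{equation}
Therefore
\[
0=r(X)=x_1(\delta_{00}-\tfrac12\delta_0^2)+x_2\delta_{01a}+x_3\gamma_1+x_4(\delta_{1|1}-\tfrac12\delta_1^2).
\]
Push this forward to $\BM_2$. The classes $\delta_{00},\delta_0^2,\delta_1^2$ are pull-backs, and the stratum $\delta_{01a}$ has positive-dimensional fibers. What remains is $x_3\delta_0+x_4\delta_1=0$, so $x_3=x_4=0$.

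Now multiply by $\psi$ before pushing forward. On $\BM_2$ one has $\delta_{00}=6\lambda\delta_0$, and the classes $\lambda\delta_0$, $\delta_0\delta_1$ are independent (\cite{Mum}). We find
\[
0=2x_1(\delta_{00}-\tfrac12\delta_0^2)+x_2\delta_0\delta_1=2x_1\lambda\delta_0+(2x_1+x_2)\delta_0\delta_1.
\]
So $x_1=x_2=0$, and then $q=0$ by (\ref{q}).
\end{proof}

\section{The locus \texorpdfstring{$\BF_{3,1}$}{F31}}\label{SF}

\begin{proof}[Proof of Proposition \ref{hyperflex}]
Consider a plane quartic, possibly singular, together with a smooth point $p$ which is not a flex. The osculating conic at $p$ is unique and smooth. Choose affine coordinates in which $p$ is the origin and the conic is $y=x^2$. The equation of the quartic restricts on the conic to a multiple of $x^5$. After rescaling, it has the form
\[
f=(y-x^2)(1+a_1x+a_2y+a_2'x^2+a_3xy+a_4y^2)+b_3xy^2+b_4y^3+b_5xy^3+b_6y^4.
\]
Conversely, every such $f$, homogenized in degree four, defines a quartic which is smooth at the origin and has osculating conic $y=x^2$ there. The action $f\mapsto t^{-2}f(tx,t^2y)$ has positive weights on this $\mathbb A^9$, indicated by the subscripts. Let
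\[
Y=\bbP(1,2,2,3,3,4,4,5,6)
\]
be the quotient. It has dimension $8$ and dominates $\BM_{3,1}$. Let $Y^\circ$ be the locus of integral quartics with only nodes and ordinary cusps. We check the hypotheses of Lemma \ref{criterion}, with $D$ the Weierstrass divisor.

In $\bbP^{14}$, the non-integral quartics have codimension three. A singularity worse than a node or an ordinary cusp at a given point imposes five conditions on the $3$-jet. So the quartics with such a singularity have codimension at least three as well. The variety of quartics with a marked smooth non-flex point is smooth over $\bbP^{14}$. It is also a $\mathrm{PGL}_3$-homogeneous bundle, with fiber $\mathbb A^9$, over the variety of pointed smooth conics. This gives (1).

The quartics are canonically embedded. By (\ref{limit}), two equations with a common stable limit therefore differ by a projectivity preserving the pointed conic. Such projectivities form a group of dimension two containing the torus above. So the fibers have dimension at most $1=8-7$, which is (2).

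Finally, a non-flex point of a smooth quartic is not a Weierstrass point, which is (3). Since $\BF_{3,1}\subset\overline D$, its class is not big.
\end{proof}

\section{The locus \texorpdfstring{$\BH_4^+$}{H4+}}\label{S+}

\subsection{Curves on a smooth quadric}

\begin{prop}\label{thetanull}
No codimension-two subvariety of $\BM_4$ contained in $\BT$ has a big class.
\end{prop}

\begin{proof}
Let $Y=\bbP^{15}$ be the linear system of curves of bidegree $(3,3)$ on $\bbP^1\times\bbP^1$. Let $Y^\circ$ consist of the integral curves with only nodes and ordinary cusps. We again apply Lemma \ref{criterion}.

The largest families of non-integral curves consist of a ruling and a residual curve, and they have dimension $1+11=12$. Since $\mathcal O(3,3)$ separates $3$-jets, the curves with a singularity worse than a node or an ordinary cusp have codimension at least $5-2=3$. This proves (1).

A curve in $Y^\circ$ is canonically embedded in $\bbP^3$ and lies on a unique quadric. By (\ref{limit}), each fiber of $\mu|_{G^\circ}$ is then contained in one orbit of $\Aut(\bbP^1\times\bbP^1)$. Its dimension is at most $6=15-9$, which proves (2).

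On a smooth member of $Y$, the two rulings cut out the only two pencils of degree three. They are distinct and residual to each other, so neither is a theta characteristic. This proves (3) for $D=\Theta_{\rm null}$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{ids} for the even locus}
We expand the right-hand side of (\ref{id+}) by means of (\ref{hyp}) and Lemma \ref{Bclasses}. The table lists the coefficients, multiplied by $5$.
\[
\begin{array}{c|rrrrrr|r}
&\Hyp_4&\BT&B_0&B_1&B_2&\gamma_1&\text{sum}\\ \hline
\lambda^2&12240&&&&&&12240\\
\lambda\delta_0&-2976&68&198&&&&-2710\\
\lambda\delta_1&-11232&816&&2376&&&-8040\\
\lambda\delta_2&2880&-360&-660&&-480&&1380\\
\delta_0^2&168&-8&&&&&160\\
\delta_0\delta_1&1344&-124&-66&-264&&&890\\
\delta_1^2&2016&-336&&&&&1680\\
\delta_1\delta_2&2880&-360&132&-792&-480&&1380\\
\delta_2^2&4320&&&&-1440&&2880\\
\delta_{00}&24&&-44&&&&-20\\
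\gamma_1&-288&&-132&&&120&-300\\
\delta_{01a}&-72&&66&66&&&60\\
\delta_{1|1}&864&&&-1584&&&-720
\end{array}
\]
The last column is five times (\ref{even}). This proves (\ref{id+}).

If $p$ is an even subcanonical point on a curve of genus four, then $\mathcal O(3p)$ is an effective even theta characteristic. Hence $\BH_4^+\subset\BT$, and Proposition \ref{thetanull} places its class on the boundary of $\Eff^2(\BM_4)$. By (\ref{id+}), the class $\BH_4^+-192\,\Hyp_4$ is effective. By (\ref{Qvalues}), the classes of $\BH_4^+$ and $\Hyp_4$ are not numerically proportional. So $\BH_4^+$ is not extremal.\hfill$\square$

\section{The locus \texorpdfstring{$\BH_4^-$}{H4-}}\label{S-}

It is convenient to work with the whole stratum. Let $H\in A^2(\BM_4)$ be the push-forward of $\BH_4(6)\subset\BM_{4,1}$, so that
\begin{equation}\label{total}
H=10\,[\Hyp_4]+[\BH_4^+]+[\BH_4^-].
\end{equation}
For $h=2,3$, let $D_h\in A^{h-1}(\BM_{h,1})$ be the push-forward of $\BH_h(6,2h-8)$ under the map that forgets the zero and keeps the pole.

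\subsection{Restriction to the boundary}
The following is a simple case of the clutching formula in \cite{Wo}. We include the argument.

\begin{lem}\label{clutch}
One has
\[
\xi_1^*H=1\otimes\left(D_3+35\,[\BH_3(4)]\right),\qquad \xi_2^*H=W\otimes D_2+D_2\otimes W.
\]
For each of the three summands in (\ref{total}), the pull-back by $\xi_1$ has the form $1\otimes\alpha$, and the pull-back by $\xi_2$ is a sum of exterior products of two divisor classes.
\end{lem}

\begin{proof}
Let $\mathcal B$ be the space of projectivized multi-scale differentials of type $(6)$. We use the following facts from \cite{BCGGM} (see also \cite{CMZ}). The stack $\mathcal B$ is smooth and proper, and it contains $\HH_4(6)$ as a dense open subset. Its boundary consists of a horizontal divisor, whose general curves are irreducible, and of divisors $D_\Gamma$ indexed by two-level graphs without horizontal edges. At the node corresponding to an edge $e$, the differential has a zero of order $\kappa_e-1\geq0$ on the upper branch and a pole of order $\kappa_e+1$ on the lower branch. The smoothing parameter of this node vanishes along $D_\Gamma$ to order $\ell_\Gamma/\kappa_e$, where $\ell_\Gamma$ is the least common multiple of the $\kappa_e$.

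It follows that $\xi_i^*H$ is a sum over the pairs $(\Gamma,e)$ in which $e$ is an oriented edge separating the curve into parts of genera $i$ and $4-i$. Each pair contributes $\ell_\Gamma/\kappa_e$ times the push-forward of $D_\Gamma$.

A lower vertex without the marked point would carry a differential with no zeros and with poles of order at least two at all its nodes. This is incompatible with stability. So $\Gamma$ has one lower vertex. If it has several upper vertices, one can vary the relative scales of their differentials without changing the curve, and the push-forward vanishes. If it has one upper vertex, then $e$ is the only edge, because it separates.

In the last case the multiplicity is one, all prong-matchings are equivalent, and the residue condition follows from the residue theorem. Thus $D_\Gamma$ has degree one over $\BH_{4-h}(6-2h)\times\BH_h(6,2h-8)$, where $h$ is the genus of the lower vertex. Now $\BH_1(0)=\BM_{1,1}$ and $[\BH_2(2)]=W$. Moreover, $\BH_1(6,-6)$ has degree $35$ over $\BM_{1,1}$, this being the number of nonzero $6$-torsion points. The two formulae follow. The same argument on a connected component of $\mathcal B$ gives the last assertion.
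\end{proof}

\subsection{Two divisor classes}
We need the double ramification formula conjectured in the appendix to \cite{FaP} and proved in \cite{HS,BHPSS}. We use it only on curves of compact type, where the double ramification cycle is given by Hain's formula (\cite{Hai}).

Let $h\in\{2,3\}$ and $(m_1,m_2)=(6,2h-8)$. On $\MM_{h,2}^{\rm ct}$, set
\[
2\theta=\sum_i m_i(m_i+2)\psi_i-12\lambda-\sum(w_{j,S}^2-1)\,\delta_{j,S},\qquad w_{j,S}=2j-1-\sum_{i\in S}m_i,
\]
where each boundary divisor is counted once. The formula states that
\begin{equation}\label{DR}
\frac{\theta^h}{h!}=\sum_{\Gamma}\frac{\prod_{j=1}^k(2h_j-1)}{|\Aut\Gamma|}\ \xi_{\Gamma*}\Big[\BH_{h_0}(m_1,m_2,-2h_1,\dots,-2h_k)\times\prod_{j=1}^k\BH_{h_j}(2h_j-2)\Big].
\end{equation}
Here $\Gamma$ runs over the trees of total genus $h$ with a central vertex of genus $h_0\geq0$ carrying both markings, and $k\geq0$ outer vertices of genera $h_j\geq1$. The zero cannot lie on an outer vertex, since $6>2h-2$. The term with $k=0$ is $[\BH_h(6,2h-8)]$.

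\begin{lem}\label{D2}
In $\Pic(\BM_{2,1})$ one has $D_2=63W+378\psi$.
\end{lem}

\begin{proof}
Let $\pi\colon\MM_{2,2}^{\rm ct}\to\MM_{2,1}^{\rm ct}$ forget the zero, and put $T=\delta_{1,\{1\}}$. Since $\psi_2=\pi^*\psi+\delta_{0,\{1,2\}}$, we have
\[
\theta=24\psi_1-12T+\pi^*(4\psi-6\lambda).
\]
The push-forwards of $\psi_1$, $T$, $\psi_1^2$, $\psi_1T$ and $T^2$ are $3$, $0$, $12\lambda+\psi-\delta_1$, $\delta_1$ and $-\delta_1$, respectively. Hence
\[
\pi_*(\theta^2/2)=576\psi+3024\lambda-648\delta_1.
\]
There are three trees with $k\geq1$ in (\ref{DR}). The tree with one outer vertex of genus one contributes $36\delta_1$, because multiplication by $6$ on an elliptic curve has degree $36$. The tree with an outer vertex of genus two contributes $3W$. The cycle with two outer vertices is contracted by $\pi$. As $\delta_1=5\lambda$ on $\MM_{2,1}^{\rm ct}$, we obtain
\begin{equation}\label{D2ct}
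D_2=567\psi-378\lambda\quad\text{on }\MM_{2,1}^{\rm ct}.
\end{equation}

Let $B\subset\BM_{2,1}$ be a pencil of unmarked elliptic tails, on which $(\psi,\lambda,\delta_1)=(0,1,-1)$. Let $C\subset\BM_{2,1}$ be a general fiber over $\BM_2$. The surface $\xi_2(B\times C)$ is also the image under $\xi_1$ of a product of two curves. By Lemma \ref{clutch},
\[
0=(W\cdot B)(D_2\cdot C)+(D_2\cdot B)(W\cdot C)=6\,D_2\cdot B.
\]
So $D_2$ is a combination of $\psi$ and $\lambda+\delta_1$. By (\ref{D2ct}), it equals $567\psi-63(\lambda+\delta_1)$.
\end{proof}

\begin{lem}\label{D3}
The push-forward of $D_3+35\,[\BH_3(4)]$ to $\BM_3$ restricts to $30408\lambda$ on $\MM_3$.
\end{lem}

\begin{proof}
The push-forward of $\BH_3(4)$ is the hyperflex divisor plus eight times the hyperelliptic divisor. By \cite{Cu}, its class is
\begin{equation}\label{H3}
(308\lambda-32\delta_0-76\delta_1)+8(9\lambda-\delta_0-3\delta_1)=380\lambda-40\delta_0-100\delta_1.
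\end{equation}
Over $\MM_3$, the space $\MM_{3,2}^{\rm ct}$ is the fiber square of the universal curve. Let $\Delta$ be the diagonal and $K$ the relative canonical class of the first factor. Then $\psi_1=K+\Delta$ and $\theta=12(2K+\Delta)-6\lambda$. From $\Delta^2=-K\Delta$ we get
\[
(2K+\Delta)^2=4K^2+3K\Delta,\qquad(2K+\Delta)^3=8K^3+7K^2\Delta.
\]
These classes push forward to $12$ and $84\lambda$. So $\theta^3/6$ pushes forward to
\[
\tfrac16\left(12^3\cdot84-18\cdot12^2\cdot12\right)\lambda=19008\lambda.
\]
The only term of (\ref{DR}) with $k\geq1$ that survives over $\MM_3$ is $5\,[\BH_3(4)]$, supported on $\Delta$. Hence $D_3$ pushes forward to $(19008-5\cdot380)\lambda=17108\lambda$. Adding $35\cdot380\lambda$ gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{ids} for the odd locus}
Consider the class
\[
X:=H-\tfrac72\,[\BH_4^+]+70\,[\Hyp_4].
\]
Lemma \ref{clutch} gives $r(X)=0$ and $Q(H)=WD_2$. By Lemma \ref{D2} and (\ref{Qvalues}),
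\[
Q(X)=W(63W+378\psi)-\tfrac72\,W(28W+108\psi)+35W^2=0.
\]
By Proposition \ref{kernel}, we have $X=P\cdot(a\lambda+b\delta_0+c\delta_1)$. We find $a$, $b$ and $c$ from three linear conditions.

\subsubsection{}
On $\MM_4$, the determinantal computation in \cite[\S8.2]{CT} gives $H=\frac{15771}{2}\lambda^2$. The coefficient of $\lambda^2$ in $X$ is therefore
\[
10a=\tfrac{15771}{2}-\tfrac72\cdot2448+70\cdot\tfrac{51}{4}=210.
\]

\subsubsection{}
Pull a class back to $\MM_{3,1}$ by attaching a fixed smooth elliptic tail, and then push it forward to $\MM_3$. This sends $\lambda\delta_1$ to $-4\lambda$, sends $\delta_1^2$ to $12\lambda$, and kills the other basis elements. By (\ref{hyp}) and (\ref{even}), it sends $\Hyp_4$ to $72\lambda$ and $\BH_4^+$ to $10464\lambda$. By Lemmas \ref{clutch} and \ref{D3}, it sends $H$ to $30408\lambda$. Thus
\[
8a-64c=30408-\tfrac72\cdot10464+70\cdot72=-1176.
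\]

\subsubsection{}
Attach a pencil of plane cubics at a moving point of a general curve of genus three. By Lemma \ref{clutch}, the class $X$ vanishes on this test surface. The degrees of $(\lambda,\delta_0,\delta_1)$ on the two factors of the base are $(1,12,-1)$ and $(0,0,-4)$, so those of $P$ are $0$ and $8$. Hence
\[
a+12b-c=0.
\]

The three equations give $a=c=21$ and $b=0$, that is, $X=21P(\lambda+\delta_1)$. In view of (\ref{total}), this is (\ref{id-}).\hfill$\square$

\subsection{Proof of Theorem \ref{main} for the odd locus}
By (\ref{id+}), the class $\frac52\BH_4^+-80\,\Hyp_4=\frac52(\BH_4^+-32\,\Hyp_4)$ is effective. By (\ref{id-}), it suffices to show that $P(\lambda+\delta_1)$ is big.

A divisor $\alpha\lambda-\sum\beta_i\delta_i$ on $\BM_4$ is nef if and only if it is nonnegative on the one-dimensional boundary strata (\cite{Fa2,GKM}). These conditions are
\[
\alpha-12\beta_0+\beta_1\geq0,\qquad 0\leq\beta_i\leq2\beta_0,\qquad \beta_2\leq2\beta_1,\qquad 3\beta_2\leq4\beta_1.
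\]
They hold for $(\alpha,\beta_0,\beta_1,\beta_2)=(10,1,2,0)$, so $P$ is nef. Since $\lambda$ is big, so are $\lambda+\delta_1$ and
\[
P=\tfrac32\lambda+\tfrac14\BT+\tfrac32\delta_1+\tfrac92\delta_2.
\]
We can therefore write $\lambda+\delta_1=A+E$ and $P=A+E'$, where $A$ is an ample $\mathbb Q$-divisor and $E,E'$ are effective. Then
\[
P(\lambda+\delta_1)=A^2+A\cdot E'+P\cdot E,
\]
and the last two terms are pseudo-effective. Finally, every codimension-two subvariety $Z$ is a component of a complete intersection of two multiples of $A$. So $A^2\pm\varepsilon[Z]$ is effective for small $\varepsilon>0$. As the classes $[Z]$ span, $A^2$ is big.\hfill$\square$

\subsection{A check}\label{check}
In the basis of \S\ref{classes}, formula (\ref{id-}) becomes
\begin{align*}
\BH_4^-\equiv{}&5310\lambda^2-1128\lambda\delta_0-2916\lambda\delta_1+450\lambda\delta_2+66\delta_0^2+312\delta_0\delta_1+630\delta_1^2\\
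&+450\delta_1\delta_2+1080\delta_2^2-12\delta_{00}-126\gamma_1+36\delta_{01a}-432\delta_{1|1}.
\end{align*}
Pull back to $\BM_{3,1}$ by attaching a fixed elliptic tail, and push forward to $\BM_3$. The basis elements with nonzero image are
\[
\lambda\delta_1\mapsto-4\lambda,\quad\delta_0\delta_1\mapsto-4\delta_0,\quad\delta_1^2\mapsto12\lambda-\delta_0-8\delta_1,\quad\delta_2^2\mapsto-\delta_1,\quad\gamma_1\mapsto\delta_0,\quad\delta_{1|1}\mapsto-3\delta_1.
\]
So $H$ maps to $30408\lambda-3192\delta_0-7896\delta_1$. By Lemma \ref{clutch} and (\ref{H3}), the push-forward of $\BH_3(6,-2)$ to $\BM_3$ must then be
\[
17108\lambda-1792\delta_0-4396\delta_1.
\]
This agrees with the class found by Castorena and Gendron (\cite{CG}). Only the coefficient of $\lambda$ entered our proof.

\end{document}
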